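\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\negl}{\mathcal{O}(\hbar^\infty)}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quantum speed limit vs.\ the Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles and Polterovich bounded the energy needed to dislocate a quantized classical state from below by a symplectic displacement energy. They assumed that the fidelity is $o(\hbar^n)$ and that the Hamiltonian has four bounded derivatives. We show that a small constant fidelity and an Osgood modulus of continuity for the Hamiltonian vector field suffice. The Osgood condition is also necessary. For any other modulus, a single Hamiltonian of arbitrarily small energy makes the fidelity $\negl$.
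\end{abstract}

\tableofcontents

\section{Introduction and main results}

Charles and Polterovich \cite{CP} discovered that Hofer's displacement energy limits the speed at which a semiclassical state can become almost orthogonal to itself. The purpose of this paper is to find out how regular the Hamiltonian has to be for this to hold. On the scale of moduli of continuity the answer is exact: it is Osgood's condition from the theory of ordinary differential equations.

\subsection{The setting}

Let $(M^{2n},\omega)$ be a closed connected K\"ahler manifold with Riemannian distance $d$ and volume $\mu=\omega^n/n!$. Let $L\to M$ be a Hermitian holomorphic line bundle with curvature $\frac1i\omega$. For $\hbar=1/k$, write $\Pi$ for the orthogonal projector of $L^2(M,L^k)$ onto the space $\Hilb_\hbar$ of holomorphic sections. A function $f$ is quantized by the Toeplitz operator $T_\hbar(f)=\Pi f$ on $\Hilb_\hbar$. A classical state, that is, a Borel probability measure $\tau$, is quantized by
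$$Q_\hbar(\tau)=\int_M P_x\,d\tau(x),$$
where $P_x$ is the projector onto the coherent state at $x$. The \emph{fidelity} of two quantum states is $\Phi(\theta,\theta')=\|\sqrt\theta\sqrt{\theta'}\|_{tr}$.

By a Hamiltonian we mean a continuous path $f=(f_t)_{t\in[0,1]}$ in $\Cl^1(M,\R)$. Its vector field is defined by $i_{X_{f_t}}\omega+df_t=0$, and its Schr\"odinger flow by $\dot U(t)=-\frac i\hbar T_\hbar(f_t)U(t)$, $U(0)=\mathrm{id}$. We put $U=U(1)$. Following \cite{CP}, we say that $f$ \emph{$a$-dislocates} a state $\theta$ if $\Phi(\theta,U\theta U^*)\le a$. With $\|\cdot\|$ the uniform norm, the quantum and classical energies are
$$\ell_q(f)=\int_0^1\|T_\hbar(f_t)\|_{op}\,dt\ \le\ \ell_{cl}(f)=\int_0^1\|f_t\|\,dt .$$
The \emph{displacement energy} $e_M(Y)\in[0,\infty]$ is the infimum of $\ell_{cl}$ over smooth Hamiltonians whose time-one map $\phi$ satisfies $\phi(Y)\cap Y=\emptyset$. It is positive when $Y$ has interior points \cite{Hofer,LM}.

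A \emph{modulus} is a continuous, concave, non-decreasing function $\eta:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. It is \emph{Osgood} if
$$\int_0^1\frac{dr}{\eta(r)}=\infty .$$
Moduli equal to $r$ or $r\log\frac1r$ near $0$ are Osgood. Those equal to $r^{1-\alpha}$ or $r(\log\frac1r)^{1+\alpha}$, with $0<\alpha<1$, are not. We write $|\cdot|_j$ for the $\Cl^j$-norm and set
$$|f|_{1,\eta}=|f|_1+\sup_{x\ne y}\frac{|df(x)-df(y)|}{\eta(d(x,y))},$$
where covectors are compared by parallel transport along any minimizing geodesic. For a Hamiltonian we also take the supremum over $t$. If $\eta$ is Osgood and $|f|_{1,\eta}<\infty$, then $f$ generates a flow of volume preserving homeomorphisms (see Section \ref{subsec-flows}). Its time-one map is denoted by $\phi$.

\subsection{Dislocation yields displacement in the Osgood classes}

Theorem 1.1 of \cite{CP} reads as follows. Let $d\tau=u\,d\mu$ with $u\in\Cl^3$. Suppose that a family of Hamiltonians bounded in $\Cl^4$ $o(\hbar^n)$-dislocates $Q_\hbar(\tau)$. Then for each $\kappa>0$ and small $\hbar$ the classical flow displaces $\{u>\kappa\}$, and $\ell_q\ge e_M(\{u>\kappa\})+\bigo(\hbar)$. Our first result weakens all three hypotheses.

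\begin{thm}\label{thm-rigid}
Let $\eta$ be an Osgood modulus. Let $\tau$ be any classical state, and let $u\in L^1$ be the density of its absolutely continuous part. Let $Y\subset M$ be a compact set such that $u>0$ almost everywhere in a neighborhood of $Y$. For every $K>0$ there exist $a>0$ and $\hbar_0>0$ with the following property. If $\hbar\le\hbar_0$ and a Hamiltonian $f$ with $|f|_{1,\eta}\le K$ $a$-dislocates $Q_\hbar(\tau)$, then its time-one map displaces $Y$, and
$$\ell_q(f)\ge e_M(Y)-CK\sqrt\hbar\,\eta(\sqrt\hbar).$$
The constant $C$ depends only on $(M,L,\eta)$.
\end{thm}

The threshold $a$ does not depend on $\hbar$, while $f$ may. The theorem of \cite{CP}, with the same remainder, follows by taking $\eta(r)=r$ and $Y=\{u\ge\kappa\}$. An explicit threshold, valid down to the quantum length scale, is given in Proposition \ref{prop-explicit}. We deduce Theorem \ref{thm-rigid} from an asymptotic formula for the fidelity.

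\begin{thm}\label{thm-fid}
Let $\eta,\tau,u,K$ be as above and put $\theta=Q_\hbar(\tau)$. As $\hbar\to0$,
\begin{equation}\label{eq-fid}
\Phi(\theta,U\theta U^*)\ge\int_M\sqrt{u\cdot u\circ\phi}\;d\mu+o(1)
\end{equation}
uniformly over Hamiltonians with $|f|_{1,\eta}\le K$. If $\tau$ is absolutely continuous, \eqref{eq-fid} holds with equality.
\end{thm}

For two fixed continuous densities, without dynamics, such a formula appears in \cite[Section 2.3]{CP}.

\subsection{Flexibility beyond the Osgood condition}

As soon as the Osgood integral converges, the lower bound disappears, even for dislocation of infinite order.

\begin{thm}\label{thm-flex}
Let $\eta$ be a modulus which is not Osgood, and let $\tau$ be a classical state with $\mu(\supp\tau)<\mu(M)/2$. For every $\beta>0$ there is a Hamiltonian $f$, independent of $\hbar$, such that
$$|f|_{1,\eta}<\infty,\qquad \ell_q(f)\le\ell_{cl}(f)\le\beta,$$
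and $f$ $\negl$-dislocates $Q_\hbar(\tau)$. It is smooth except at finitely many times.
\end{thm}

The constant $1/2$ is optimal, see Remark \ref{rem-volume}. In \cite[Theorem 1.9]{CP}, small energy is achieved with a fidelity that is small but fixed, and the contrast with the $o(\hbar^n)$ regime is interpreted as the quantum form of flexibility versus rigidity. Theorems \ref{thm-rigid} and \ref{thm-flex} show that, for families bounded in a given norm $|\cdot|_{1,\eta}$, the outcome is the same for all rates between $o(1)$ and $\negl$. It depends only on $\eta$.

\begin{cor}\label{cor-iff}
For a modulus $\eta$, consider families $(f_\hbar)$ of smooth Hamiltonians with $\sup_\hbar|f_\hbar|_{1,\eta}<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\eta$ is Osgood.
\item[(b)] For every continuous probability density $u$ and every $\kappa>0$, each such family which $o(1)$-dislocates $Q_\hbar(u\,d\mu)$ satisfies $\liminf\ell_q(f_\hbar)\ge e_M(\{u>\kappa\})$.
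\item[(c)] For every smooth probability density $u$ and every $\kappa>0$, the same conclusion holds for each such family which $\negl$-dislocates $Q_\hbar(u\,d\mu)$.
\end{itemize}
\end{cor}

\begin{exam}
Let $M=S^2$, and let $u$ be a continuous density which is positive on the equator and supported in a thin band around it. The equator is not displaceable. Hence $Q_\hbar(u\,d\mu)$ cannot be $o(1)$-dislocated by Hamiltonians with uniformly log-Lipschitz vector fields, whatever their energy. For the modulus $r\log^2\frac1r$, it can be $\negl$-dislocated with arbitrarily small energy.
\end{exam}

\subsection{The mechanisms and earlier work}

The proof in \cite{CP} uses the operator norm remainder estimates of \cite{CP2}, and the factor $\hbar^n$ enters when the fidelity is compared with an operator norm. We work with traces instead. Our main tool is a transport inequality for Husimi measures (Proposition \ref{prop-transport}). It says, roughly, that the quantum evolution follows the classical vector field up to a velocity error of order $\eta(\sqrt\hbar)$. Its proof combines Tuynman's identity \cite{Tuy} with weighted $\bar\partial$-estimates of the kind used in \cite{Delin}. For Schr\"odinger operators on $\R^n$, semiclassical limits with rough potentials are studied in \cite{LP,AFFGP,GP}. Developments of \cite{CP} in other directions are due to Le Floch \cite{LF} (fidelity of Lagrangian states) and Chiu \cite{Chiu} (a sheaf-theoretic analogue).

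For Theorem \ref{thm-flex} we cut the state into small pieces and move them separately. This idea is due to Katok \cite{Katok}; it is used in \cite{CP} and quantified in \cite{SSVZ}. A smooth flow must leave some mass behind along the cuts. We remove this mass by pinching a neck successively at the scales $r_j=2^{-j}$, which takes a total time comparable to $\sum r_j/\eta(r_j)$. Such cascades, and pinching itself, are familiar from transport equations \cite{Depauw,ACM}. In that theory Colombo and Kumar \cite{CK} proved that the Osgood condition is sharp for divergence-free fields. The additional difficulty here is that the neck cannot be followed once it is thinner than $\sqrt\hbar$, whereas its quantum mass must become $\negl$. We overcome this by choosing the position of each pinch at random.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec-quant} is devoted to the transport inequality. Theorems \ref{thm-rigid} and \ref{thm-fid} are proved in Section \ref{sec-rigid}. The pinch is constructed in Section \ref{sec-pinch} and applied to Theorem \ref{thm-flex} in Section \ref{sec-flex}. Corollary \ref{cor-iff} is derived in Section \ref{sec-misc}.

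\section{Quantization and transport}\label{sec-quant}

Throughout, $\hbar$ is sufficiently small. In Sections \ref{sec-quant} and \ref{sec-rigid}, the letters $c,C$ denote positive constants depending only on $(M,L,\eta)$. Scalar products are linear in the first variable, and $F^\delta$ is the open $\delta$-neighborhood of a set $F$.

\subsection{The Bergman projector}

We use three standard facts. Let $\nabla$ be the Chern connection of $L^k$.
\begin{gather}
|\Pi(x,y)|+\sqrt\hbar\,|\nabla_x\Pi(x,y)|\le C\hbar^{-n}e^{-c\,d(x,y)/\sqrt\hbar},\tag{B1}\label{B1}\\
R(x):=\Pi(x,x)=(2\pi\hbar)^{-n}(1+\bigo(\hbar)),\tag{B2}\label{B2}\\
\|(1-\Pi)s\|_{L^2}\le C\sqrt\hbar\,\|\bar\partial s\|_{L^2}\quad\text{for Lipschitz sections }s.\tag{B3}\label{B3}
\end{gather}
The first is the main theorem of \cite{MM}. The second is the leading term of the diagonal expansion, and the third is the Kodaira--H\"ormander estimate; see \cite{MMbook}. Recall also that $T_\hbar(g)=\int gRP_x\,d\mu$.

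The \emph{Husimi measure} $\nu$ of a state $\theta$ is defined by $\int g\,d\nu=\tr(T_\hbar(g)\theta)$. For a unit vector $\psi$ it equals $|\psi|^2\mu$. For $P_x$ it has density
\begin{equation}\label{eq-coh}
|\Pi(x,y)|^2/R(x)\le C\hbar^{-n}e^{-c\,d(x,y)/\sqrt\hbar}.
\end{equation}

For a real function $\rho$ put $\|s\|_\rho=\|e^{\rho/2}s\|_{L^2}$.

\begin{lemma}\label{lem-weight}
There is $c_0>0$ such that for every $\lambda$-Lipschitz function $\rho$ with $\lambda\sqrt\hbar\le c_0$, every $\psi\in\Hilb_\hbar$ and every Lipschitz section $s$,
$$\|\nabla\psi\|_\rho\le C\hbar^{-1/2}\|\psi\|_\rho,\qquad \|(1-\Pi)s\|_\rho\le C\sqrt\hbar\,\|\bar\partial s\|_\rho .$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{B1} and Schur's test. For the second, put $v=e^{\rho/2}(1-\Pi)s$. Then $\Pi v=(\Pi-e^{\rho/2}\Pi e^{-\rho/2})v$. The kernel of the operator in brackets is at most $\lambda d\,e^{\lambda d/2}|\Pi(x,y)|$, where $d=d(x,y)$. Schur's test gives $\|\Pi v\|_{L^2}\le C\lambda\sqrt\hbar\,\|v\|_{L^2}$. By \eqref{B3},
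$$\|(1-\Pi)v\|_{L^2}\le C\sqrt\hbar\,\bigl(\|\bar\partial s\|_\rho+\lambda\|v\|_{L^2}\bigr).$$
Add the two estimates. For small $c_0$, the terms containing $\|v\|_{L^2}$ are absorbed in the left-hand side.
\end{proof}

\subsection{Dynamics of Husimi measures}

In the next statement the modulus $\eta$ is arbitrary.

\begin{prop}\label{prop-transport}
Let $|f|_{1,\eta}\le K$, and let $\nu_t$ be the Husimi measure of $U(t)\theta U(t)^*$, where $\theta$ is any state. Let $\rho$ be a Lipschitz function on $[t',t'']\times M$ such that $(\partial_t+X_{f_t})\rho\le0$ almost everywhere. Assume that each $\rho_t$ is $\lambda$-Lipschitz, with $\lambda\sqrt\hbar\le c_0$. Then
$$\int e^{\rho_{t''}}d\nu_{t''}\le e^{C_0K\lambda\,\eta(\sqrt\hbar)}\int e^{\rho_{t'}}d\nu_{t'},$$
where $C_0$ depends only on $(M,L,\eta)$.
\end{prop}

\begin{proof}
By linearity we may assume that the state is a vector $\psi=\psi(t)$. Put $g=e^{\rho_t}$. For almost every $t$,
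$$\frac d{dt}\int g|\psi|^2d\mu=\int\bigl((\partial_t+X_{f_t})g\bigr)|\psi|^2d\mu+\mathcal E(f_t),$$
where, for a function $h\in\Cl^1(M,\R)$,
$$\mathcal E(h)=\frac2\hbar\im\langle T_\hbar(h)\psi,g\psi\rangle-\int(X_hg)|\psi|^2d\mu .$$
By Gr\"onwall's lemma it suffices to show that $|\mathcal E(f_t)|\le CK\lambda\,\eta(\sqrt\hbar)\|\psi\|_\rho^2$.

Set $b=(1-\Pi)(g\psi)$. Lemma \ref{lem-weight}, applied to $-\rho$, gives
\begin{equation}\label{eq-b}
\|b\|_{-\rho}\le C\lambda\sqrt\hbar\,\|\psi\|_\rho .
\end{equation}
Since $\langle h\psi,g\psi\rangle$ is real, we have $\im\langle T_\hbar(h)\psi,g\psi\rangle=-\im\langle h\psi,b\rangle$. Hence
\begin{equation}\label{eq-E1}
|\mathcal E(h)|\le C\lambda\bigl(\hbar^{-1/2}\|h\|+|h|_1\bigr)\|\psi\|_\rho^2 .
\end{equation}

For smooth $h$ there is a second bound. Write $X=X_h$ and $s=h\psi-i\hbar\nabla_X\psi$. Let $Y$ be a vector field of type $(0,1)$. The curvature of $L^k$ is $\omega/(i\hbar)$, and $\omega(Y,X)=dh(Y)$. Therefore
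$$\nabla_Ys=-i\hbar\nabla_{[Y,X]}\psi=-i\hbar\nabla_{\nabla^{TM}_YX}\psi .$$
In the last equality we used that the Levi-Civita connection $\nabla^{TM}$ preserves types. Thus $|\bar\partial s|\le C\hbar|h|_2|\nabla\psi|$, and Lemma \ref{lem-weight} yields
\begin{equation}\label{eq-s}
\|(1-\Pi)s\|_\rho\le C\hbar\,|h|_2\|\psi\|_\rho .
\end{equation}
Since $X$ is divergence-free, $\operatorname{div}X^{1,0}=-iq$ with $q$ real and $\|q\|\le C|h|_2$. For $\psi'\in\Hilb_\hbar$, the pointwise product $(\nabla_X\psi,\psi')$ is the derivative of the function $(\psi,\psi')$ along $X^{1,0}$. Integration gives Tuynman's identity $\langle\nabla_X\psi,\psi'\rangle=i\langle q\psi,\psi'\rangle$. We apply it to $\psi'=g\psi-b$, and use $2\re\langle\nabla_X\psi,g\psi\rangle=-\int(Xg)|\psi|^2d\mu$. This gives
$$\re\langle\nabla_X\psi,b\rangle=-\frac12\int(Xg)|\psi|^2d\mu-\im\langle q\psi,b\rangle .$$
As $h\psi=s+i\hbar\nabla_X\psi$, we arrive at
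$$\mathcal E(h)=-\frac2\hbar\im\langle(1-\Pi)s,b\rangle+2\im\langle q\psi,b\rangle .$$
By \eqref{eq-b} and \eqref{eq-s},
\begin{equation}\label{eq-E2}
|\mathcal E(h)|\le C\lambda\sqrt\hbar\,|h|_2\|\psi\|_\rho^2 .
\end{equation}

Finally, use a partition of unity and convolve in charts with an even mollifier of width $\sqrt\hbar$. This splits $f_t=h'+h''$, with $h'$ smooth and
$$\sqrt\hbar\,|h'|_2+|h''|_1+\hbar^{-1/2}\|h''\|\le CK\eta(\sqrt\hbar).$$
Apply \eqref{eq-E2} to $h'$ and \eqref{eq-E1} to $h''$.
\end{proof}

\section{When the modulus is Osgood}\label{sec-rigid}

In this section $\eta$ is Osgood and $|f|_{1,\eta}\le K$.

\subsection{Classical and quantum trajectories}\label{subsec-flows}

Given $\delta>0$, the Osgood condition allows us to define $r=r(\delta,K)>0$ by
\begin{equation}\label{eq-r}
\int_{2r}^{\delta}\frac{ds}{\eta(s)}=K .
\end{equation}
The solution of $\dot\delta_t=K\eta(\delta_t)$ with $\delta_0=2r$ then has $\delta_1=\delta$. Let $x_t,y_t$ be integral curves of $X_{f_t}$. The first variation formula gives $|\frac d{dt}d(x_t,y_t)|\le K\eta(d(x_t,y_t))$ for almost every $t$. Consequently
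\begin{equation}\label{eq-mono}
t\mapsto\bigl(\delta_t-d(x_t,y_t)\bigr)_+\quad\text{is non-decreasing.}
\end{equation}
The same applies with time reversed. Hence the flow $\phi_t$ is well defined, and
\begin{equation}\label{eq-equi}
d(x,y)<2r\ \Longrightarrow\ d(\phi^{\pm1}(x),\phi^{\pm1}(y))<\delta .
\end{equation}
Approximate $f$ in $\Cl^1$, uniformly in $t$, by smooth Hamiltonians. By uniqueness of integral curves and the Arzel\`a--Ascoli theorem, their flows converge uniformly to $\phi_t$. It follows that $\phi$ preserves $\mu$, and that $\ell_{cl}(f)\ge e_M(Y)$ whenever $\phi$ displaces a compact set $Y$.

Let $\nu^x$ be the Husimi measure of $UP_xU^*$.

\begin{lemma}\label{lem-coh}
If $r\ge2C_0K\eta(\sqrt\hbar)$, then $\nu^x\bigl(M\setminus B(\phi(x),\delta)\bigr)\le Ce^{-cr/\sqrt\hbar}$ for all $x\in M$.
\end{lemma}

\begin{proof}
Take $\lambda=c_1/\sqrt\hbar$ with $c_1\le c_0$. By \eqref{eq-coh}, for small $c_1$ the Husimi measure of $P_x$ gives mass at most $Ce^{-\lambda r}$ to $M\setminus B(x,r)$. Put
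$$\rho_t(y)=-\lambda\min\bigl(r,(\delta_t-d(\phi_t(x),y))_+\bigr).$$
By \eqref{eq-mono}, $\rho$ does not increase along integral curves. Moreover $\rho\le0$, $\rho_0=-\lambda r$ on $B(x,r)$, and $\rho_1=0$ outside $B(\phi(x),\delta)$. Proposition \ref{prop-transport} bounds the mass in question by $e^{\lambda r/2}(1+C)e^{-\lambda r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fid}}

Consider the measure $d\pi(x,y)=d\nu^x(y)\,d\mu(x)$ on $M\times M$. Its first marginal is $\mu$. For a Borel set $G$ we have
$$\int\nu^x(G)R(x)\,d\mu(x)=\tr T_\hbar(1_G)=\int_GR\,d\mu .$$
So by \eqref{B2} the second marginal is at most $(1+C\hbar)\mu$. This observation and the next lemma hold for any unitary $U$.

\begin{lemma}\label{lem-lower}
$\displaystyle\Phi(\theta,U\theta U^*)\ge(1-C\hbar)\int\sqrt{u(x)u(y)}\,d\pi(x,y)$.
\end{lemma}

\begin{proof}
Put $v=\sqrt u$. Since $\|\Pi v\psi\|_{L^2}\le\|v\psi\|_{L^2}$, we have $T_\hbar(v)^2\le T_\hbar(u)\le(\max R)\,\theta$. The square root is operator monotone, so $\sqrt\theta\ge(\max R)^{-1/2}T_\hbar(v)\ge0$. Therefore
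$$\Phi(\theta,U\theta U^*)\ge\tr\bigl(\sqrt\theta\,U\sqrt\theta\,U^*\bigr)\ge\frac{\tr\bigl(T_\hbar(v)UT_\hbar(v)U^*\bigr)}{\max R}=\int\frac{R(x)}{\max R}\,v(x)v(y)\,d\pi .$$
It remains to use \eqref{B2}.
\end{proof}

For continuous $v$, Lemma \ref{lem-coh} shows that
$$\int v(x)v(y)\,d\pi=\int v\cdot v\circ\phi\;d\mu+o(1)$$
uniformly in $f$. Both integrals are quadratic forms in $v$ which are bounded on $L^2(\mu)$, uniformly in $f$ and $\hbar$. The formula thus extends to $v=\sqrt u\in L^2$, and \eqref{eq-fid} follows.

Now let $d\tau=u\,d\mu$. Write $\theta'=U\theta U^*$, and let $\nu,\nu'$ be the Husimi measures of $\theta,\theta'$. For a continuous function $g>0$ we have $\sqrt\theta\sqrt{\theta'}=(g^{1/2}\sqrt\theta)^*(g^{-1/2}\sqrt{\theta'})$, where the two factors map $\Hilb_\hbar$ to $L^2(M,L^k)$. The Cauchy--Schwarz inequality for Hilbert--Schmidt norms gives (cf.\ \cite{Alberti})
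$$\Phi(\theta,\theta')\le\frac12\Bigl(\int g\,d\nu+\int g^{-1}d\nu'\Bigr).$$
Take any sequence $\hbar_j\to0$ and any Hamiltonians with norms at most $K$ and time-one maps $\phi^{(j)}$. By \eqref{eq-equi}, a subsequence of $\phi^{(j)}$ converges uniformly to a volume preserving homeomorphism $\phi$. Along it, \eqref{eq-coh} and Lemma \ref{lem-coh} yield
$$\limsup\Phi\le\frac12\int\bigl(gu+g^{-1}\,u\circ\phi^{-1}\bigr)d\mu .$$
Let $g$ approximate the truncation of $\sqrt{u\circ\phi^{-1}/u}$ to $[1/N,N]$, and let $N\to\infty$. The right-hand side tends to $\int\sqrt{u\cdot u\circ\phi}\,d\mu$. This is also the limit of $\int\sqrt{u\cdot u\circ\phi^{(j)}}\,d\mu$, because $\sqrt u\circ\phi^{(j)}\to\sqrt u\circ\phi$ in $L^2$. The sequences were arbitrary, so the reverse inequality in \eqref{eq-fid} holds uniformly. \qed

\subsection{Proof of Theorem \ref{thm-rigid}}

Choose $\delta$ so that $u>0$ almost everywhere on $Y^\delta$, and define $r$ by \eqref{eq-r}. Let $m>0$ be a lower bound for the volumes of balls of radius $2r$. Choose $\kappa>0$ with $\mu(Y^\delta\cap\{u<\kappa\})\le m/4$.

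Suppose that $x_0$ and $\phi(x_0)$ both lie in $Y$. By \eqref{eq-equi}, the ball $B(x_0,2r)$ and its image lie in $Y^\delta$. Since $\phi$ preserves $\mu$, both $u$ and $u\circ\phi$ are at least $\kappa$ on a subset of this ball of measure at least $m/2$. By Theorem \ref{thm-fid}, the fidelity exceeds $a:=\kappa m/4$ for $\hbar\le\hbar_0$. Hence $a$-dislocation forces $\phi$ to displace $Y$, and then $\ell_{cl}(f)\ge e_M(Y)$.

It remains to compare the energies. Let $x$ be a maximum point of $|f_t|$. Then $df_t(x)=0$. With $d=d(x,y)$, concavity of $\eta$ gives
$$|f_t(y)-f_t(x)|\le Kd\,\eta(d)\le K\sqrt\hbar\,\eta(\sqrt\hbar)\,(1+d/\sqrt\hbar)^2 .$$
By \eqref{eq-coh}, $\|T_\hbar(f_t)\|_{op}\ge|\tr(T_\hbar(f_t)P_x)|\ge\|f_t\|-CK\sqrt\hbar\,\eta(\sqrt\hbar)$. Integrate over $t$. \qed

\subsection{Small scales}

In the following version all the data, except $\eta$, may depend on $\hbar$.

\begin{prop}\label{prop-explicit}
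Suppose that $u\ge\kappa>0$ on $Y^{2\delta}$, where $\delta\le1$, and that $r=r(\delta,K)$ satisfies $r\ge C(\sqrt\hbar+K\eta(\sqrt\hbar))$. Then the conclusion of Theorem \ref{thm-rigid} holds with $a=c\kappa r^{2n}$.
\end{prop}

\begin{proof}
Let $x_0,\phi(x_0)\in Y$. For $x\in B(x_0,2r)$, the ball $B(\phi(x),\delta)$ lies in $Y^{2\delta}$. By Lemma \ref{lem-coh} it has $\nu^x$-measure at least $1/2$. Lemma \ref{lem-lower} gives $\Phi\ge\kappa\,\mu(B(x_0,2r))/4>a$. The energies are compared as before.
\end{proof}

For $\eta(s)=s$ we have $r=\delta e^{-K}/2$. In the rescaled situation of \cite[Theorem 7.2]{CP}, one has $K\sim1$, $\delta\sim s_\hbar$ and $\kappa\sim s_\hbar^{-2n}$. So the threshold of order $(s_\hbar^{-2}\hbar)^n$ in that theorem can be replaced by a constant.

\section{Pinching a quantum state}\label{sec-pinch}

In Sections \ref{sec-pinch} and \ref{sec-flex} the modulus $\eta$ is not Osgood. The modulus $\min(\eta(r),r^{9/10})$ is not Osgood either, and it defines a larger norm. We may therefore assume that
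\begin{equation}\label{eq-eta}
\eta(\sqrt\hbar)\le\hbar^{9/20}.
\end{equation}
Call a Hamiltonian \emph{admissible} if it does not depend on $\hbar$, has finite norm $|f|_{1,\eta}$, is smooth except at finitely many times, and vanishes for $t$ near $0$ and $1$. A smooth Hamiltonian becomes admissible after a change of time, which affects neither $U$ nor $\ell_{cl}$. A concatenation of admissible Hamiltonians is admissible, and the energies add up.

\subsection{Microsupport}

Let $\theta=(\theta_\hbar)$ be a family of states. Its \emph{microsupport} $\MS(\theta)$ is the compact set of points which have no neighborhood of Husimi measure $\negl$. Given a Hamiltonian, we write $\theta'=(U\theta_\hbar U^*)$. The following facts are proved in \cite[Section 4]{CP}.
\begin{itemize}
\item[(M1)] $\MS(Q_\hbar(\tau))=\supp\tau$.
\item[(M2)] Two families with disjoint microsupports have fidelity $\negl$.
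\item[(M3)] For a smooth $\hbar$-independent Hamiltonian, $\MS(\theta')=\phi(\MS(\theta))$.
\end{itemize}
For admissible Hamiltonians we have a substitute for (M3). Below, $\supp f$ is the closure of $\bigcup_t\supp f_t$.

\begin{lemma}\label{lem-barrier}
Let $f$ be admissible. Let $\sigma$ be a Lipschitz function on $M$ with $|X_{f_t}\sigma|\le v$ almost everywhere. If $\sigma>v$ on $\MS(\theta)$, then $\sigma>0$ on $\MS(\theta')$. In particular, $\MS(\theta')\subset\MS(\theta)\cup\supp f$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $\sigma>v+2\gamma$ on $\MS(\theta)$. Put $\rho_t=-\hbar^{-1/3}(\sigma+vt-v-\gamma)_+$. Then $\int e^{\rho_0}d\nu_0=\negl$, and $\rho_1=0$ on $\{\sigma\le\gamma\}$. By Proposition \ref{prop-transport} and \eqref{eq-eta}, $\nu_1(\{\sigma\le\gamma\})=\negl$. For the last assertion take $v=0$ and $\sigma=\alpha-d(\cdot,\MS(\theta)\cup\supp f)$ with arbitrary $\alpha>0$.
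\end{proof}

\subsection{A planar Hamiltonian}

We work in the plane with coordinates $y=(x,p)$, form $dx\wedge dp$ and norm $|y|=\max(|x|,|p|)$. Put
$$\epsilon=1/100,\qquad r_j=2^{-j},\qquad S_j=\{|y|\le r_j\},\qquad\iota(x,p)=(p,x).$$

For $m\ge4$ choose disjoint closed intervals $I_{m,1},\dots,I_{m,m}\subset[-\frac12,\frac12]$ of length $\frac1{2m}$. For each $s\in\{1,\dots,m\}$ there is a diffeomorphism $g$ of $\R$, compactly supported in $(-1,1)$, such that
$$g(I_{m,s})=[-\tfrac23,\tfrac23],\qquad g'\ge4\ \text{ on }I_{m,s},\qquad g'\ge\tfrac15\ \text{ everywhere.}$$
Indeed, each component of $(-1,1)\setminus I_{m,s}$ has length at most $\frac32$ and must be mapped onto an interval of length $\frac13>\frac15\cdot\frac32$.

Put $g_t=(1-t)\,\mathrm{id}+tg$. The isotopy $(x,p)\mapsto(g_t(x),p/g_t'(x))$ is generated by a Hamiltonian linear in $p$. Multiply it by a function of $p$ which is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. Trajectories starting with $|p|<\epsilon$ are not affected. After a change of time we get a smooth Hamiltonian $H_{m,s}(t,y)$ supported in $(0,1)\times\Int S_0$. If $|p|<\epsilon$, the image $(x',p')$ of $(x,p)$ under its time-one map satisfies
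\begin{equation}\label{eq-model}
|p'|\le5\epsilon,\qquad\text{and}\qquad |x'|\le\tfrac23\ \Longrightarrow\ x\in I_{m,s},\ \ |p'|\le\epsilon/4 .
\end{equation}
Let $\Lambda_m$ bound, for all $s$, the $\Cl^2$-norm of $H_{m,s}$ and the Lipschitz constant of its flow between any two times.

We have $\sum r_j/\eta(r_j)\le2\int_0^1dr/\eta(r)<\infty$. So we can choose integers $m_j\ge4$ tending to infinity so slowly that
$$\Lambda_{m_j}=\bigo(j+1),\qquad\sum_jb_j<\infty,\quad\text{where } b_j=\Lambda_{m_j}r_j/\eta(r_j).$$
Then we choose times $0=t_0<t_1<\dots$ tending to $\frac12$ with $b_j/(t_{j+1}-t_j)\to0$. To a sequence $\mathbf s=(s_j)$ with $1\le s_j\le m_j$ we associate the Hamiltonian
$$h_t(y)=\frac{r_j^2}{t_{j+1}-t_j}\,H_{m_j,s_j}\Bigl(\frac{t-t_j}{t_{j+1}-t_j},\frac y{r_j}\Bigr)\quad\text{for } t\in[t_j,t_{j+1}],$$
extended by $h_{1/2}=0$ and $h_{1-t}=h_t\circ\iota$. Its first half pinches the horizontal strip $\{|p|<\epsilon\}$ at the origin. Its second half opens a vertical gap.

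Concavity and monotonicity give $\min(r_j,d)\le\eta(d)\,r_j/\eta(r_j)$ for all $d>0$. Hence the $\Cl^{1,\eta}$-norm of $h_t$ on $[t_j,t_{j+1}]$ is $\bigo(b_j/(t_{j+1}-t_j))$. It is therefore bounded uniformly in $t$ and $\mathbf s$, and it tends to $0$ as $t\to\frac12$.

Denote by $\varphi_j$ the flow of $h$ from time $t_j$ to time $t_{j+1}$. It is supported in $S_j$. The flow from $1-t_{j+1}$ to $1-t_j$ is $\iota\varphi_j^{-1}\iota$. A \emph{$\delta$-orbit} is a sequence $y_j=(x_j,p_j)$ with $|y_{j+1}-\varphi_j(y_j)|<\delta$.

\begin{lemma}\label{lem-orbit}
Let $J\ge1$ and $J\delta\le\epsilon r_J/4$. Let $y_0,\dots,y_J$ be a $\delta$-orbit with $|p_0|<\epsilon$. Then $|p_j|<\epsilon r_j$ whenever $y_j\in S_j$, and
$$y_J\in E_J:=S_J\cup\{|p|\le|x|/4\}.$$
\end{lemma}

\begin{proof}
If $y_j\notin S_j$, then $\varphi_j$ fixes $y_j$, and so $y_{j+1}\notin S_{j+1}$. Thus the indices with $y_j\in S_j$ form an initial segment. Suppose that $y_j\in S_j$, $|p_j|<\epsilon r_j$ and $y_{j+1}\in S_{j+1}$. Then $|\varphi_j(y_j)|\le\frac23r_j$. By \eqref{eq-model}, $|p_{j+1}|<\epsilon r_j/4+\delta\le\epsilon r_{j+1}$. The first assertion follows by induction.

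Assume now that $y_J\notin S_J$. If $y_0\notin S_0$, then $|x_0|>1$ and $|y_J-y_0|\le J\delta$, so $y_J\in E_J$. Otherwise let $j$ be the last index with $y_j\in S_j$. Then $|p_J|\le5\epsilon r_j+J\delta\le6\epsilon r_j$, while $|y_J|\ge r_{j+1}-J\delta\ge r_j/3$. Again $y_J\in E_J$.
\end{proof}

\subsection{Quantum evolution through the pinch}

Consider coordinates $(x,p,z)\in\R^2\times\R^{2n-2}$ on an open subset of $M$ in which $\omega=w\,dx\wedge dp+\omega_{std}(z)$, with $w>0$ a constant. Let $D\subset\R^{2n-2}$ be compact, and let $\chi\in\Cl^\infty_c(\R^{2n-2})$ equal $1$ near $D$. Assume that the chart contains $S_0\times\supp\chi$. For each $\mathbf s$, the Hamiltonian $f_t=w\,h_t(x,p)\chi(z)$ is admissible, with norm bounded independently of $\mathbf s$.

\begin{prop}\label{prop-pinch}
Suppose that $\MS(\theta)\cap(S_0\times D)\subset\{|p|<\epsilon\}$. Then, for some $\mathbf s$, the set $\MS(\theta')$ is disjoint from $\{0\}\times(-1,1)\times\Int D$.
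\end{prop}

\begin{proof}
Put $\lambda=\hbar^{-1/3}$ and $\delta=\hbar^{1/4}$, and define $J$ by $r_J\le\hbar^{1/5}<r_{J-1}$. Lemma \ref{lem-orbit} applies for small $\hbar$. Since $2^J=\bigo(\hbar^{-1/5})$, multiplication by $2^J$ preserves $\negl$. In Steps 1--3 all remainders are uniform in $\mathbf s$, in $j$, and in the sets involved.

\smallskip
\noindent{\sc Step 1: reduction to the plane.}
Let $\sigma$ be the Euclidean distance to $S_0\times D$ in the chart, and let $O=\{\sigma<\gamma\}$. We take $\gamma>0$ so small that $\overline O$ is a compact subset of the chart, $\chi=1$ on $O$, and $\MS(\theta)\cap\overline O\subset\{|p|<\epsilon\}$. On $O$ we have $X_{f_t}=(X_{h_t},0)$ and $X_{f_t}\sigma=0$. Let $\bar\nu_t$ be the push-forward of $e^{-\lambda\sigma}\nu_t|_O$ to the $(x,p)$-plane. It has mass at most $1$, and
\begin{equation}\label{eq-start}
\bar\nu_0(\{|p|\ge\epsilon\})=\negl .
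\end{equation}

Let $\rho\le0$ be a Lipschitz function on $[t',t'']\times\R^2$, with spatial Lipschitz constant $\bigo(\lambda J)$ and $(\partial_t+X_{h_t})\rho=0$ almost everywhere. Apply Proposition \ref{prop-transport} to the function equal to $\max(\rho-\lambda\sigma,-\lambda\gamma)$ on $O$ and to $-\lambda\gamma$ elsewhere. By \eqref{eq-eta}, $\lambda J\eta(\sqrt\hbar)\to0$. Hence
\begin{equation}\label{eq-planar}
\int e^{\rho_{t''}}d\bar\nu_{t''}\le2\int e^{\rho_{t'}}d\bar\nu_{t'}+2e^{-\lambda\gamma}.
\end{equation}
Since $e^{-\lambda\delta}=\negl$, we obtain for Borel sets $F\subset\R^2$ and $j<J$ that
\begin{align}
\bar\nu_{t_{j+1}}(F)&\le2\,\bar\nu_{t_j}\bigl(\varphi_j^{-1}(F^\delta)\bigr)+\negl,\label{eq-forward}\\
\bar\nu_{1-t_j}(\iota F)&\le2\,\bar\nu_{1-t_{j+1}}\bigl(\iota(\varphi_jF)^\delta\bigr)+\negl,\label{eq-backward}\\
\bar\nu_{1-t_J}(F)&\le2\,\bar\nu_{t_J}(F^\delta)+\negl\qquad\text{if }F\supset S_J.\label{eq-middle}
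\end{align}
For \eqref{eq-forward}, let $\rho$ be constant along trajectories and equal to $-\lambda\dist(\cdot,F)$ at time $t_{j+1}$. For \eqref{eq-backward}, let it be constant along trajectories and equal to $-\lambda\dist(\cdot,\iota\varphi_jF)$ at time $1-t_{j+1}$. In both cases the Lipschitz constant is $\bigo(\lambda\Lambda_{m_j})=\bigo(\lambda J)$. For \eqref{eq-middle}, take $\rho=-\lambda\dist(\cdot,F)$ at all times. This is allowed because $h_t$ is supported in $S_J$ for $t_J\le t\le1-t_J$.

\smallskip
\noindent{\sc Step 2: the shape of the state.}
Iterate \eqref{eq-forward} and use \eqref{eq-start}. We see that a set has $\bar\nu_{t_j}$-measure $\negl$ if no $\delta$-orbit with $|p_0|<\epsilon$ reaches it at step $j\le J$. By Lemma \ref{lem-orbit},
\begin{equation}\label{eq-shape}
\bar\nu_{t_j}\bigl(S_j\cap\{|p|\ge\epsilon r_j\}\bigr)=\negl,\qquad\bar\nu_{t_J}(\R^2\setminus E_J)=\negl .
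\end{equation}

\smallskip
\noindent{\sc Step 3: the mass in the gap.}
Put $S_j^+=\{|y|\le\frac65r_j\}$ and $\alpha_j=\bar\nu_{t_j}(S_j^+)$. Iterate \eqref{eq-backward}, starting from $F=\{|p|<\epsilon\}$. By Lemma \ref{lem-orbit} and \eqref{eq-middle},
$$\bar\nu_1(\{|x|<\epsilon\})\le2^J\bar\nu_{1-t_J}(\iota E_J)+\negl\le2^{J+1}\bar\nu_{t_J}\bigl((\iota E_J)^\delta\bigr)+\negl .$$
A point of $E_J\setminus S_J^+$ has $|x|>\frac65r_J$ and $|p|\le|x|/4$, so it does not belong to $(\iota E_J)^\delta$. Thus \eqref{eq-shape} gives
\begin{equation}\label{eq-gap}
\bar\nu_1(\{|x|<\epsilon\})\le2^{J+1}\alpha_J+\negl .
\end{equation}

\smallskip
\noindent{\sc Step 4: the random choice.}
For $j<J$ we have $(S_{j+1}^+)^\delta\subset\{|y|\le\frac23r_j\}$. By \eqref{eq-forward}, \eqref{eq-model} and \eqref{eq-shape},
$$\alpha_{j+1}\le2\,\bar\nu_{t_j}\bigl(S_j\cap\{x\in r_jI_{m_j,s_j}\}\bigr)+\negl,$$
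again with a uniform remainder. Choose the $s_j$ independently and uniformly. The measure $\bar\nu_{t_j}$ depends only on $s_0,\dots,s_{j-1}$, and the $m_j$ intervals are disjoint. Therefore
$$\E\,\alpha_{j+1}\le\frac2{m_j}\,\E\,\alpha_j+\negl .$$
Since $m_j\to\infty$ and $J\ge\frac15\log_2\frac1\hbar$, we have $\prod_{j<J}(2/m_j)=\negl$. Hence $\E\,\alpha_J=\negl$. By \eqref{eq-gap}, for every integer $N$,
$$\E\sum_{\hbar=1/k}\hbar^{-N}\,\bar\nu_1(\{|x|<\epsilon\})<\infty .$$
For almost every $\mathbf s$ all these series converge, and then $\bar\nu_1(\{|x|<\epsilon\})=\negl$. As $\sigma=0$ on $S_0\times D$, the set $(-\epsilon,\epsilon)\times[-1,1]\times D$ has $\nu_1$-measure $\negl$.
\end{proof}

\section{Proof of Theorem \ref{thm-flex}}\label{sec-flex}

For open sets $V,W\subset M$, write $V\leadsto W$ if the following holds. For every family $\theta$ with $\MS(\theta)\subset V$ and every $\beta>0$, there is an admissible Hamiltonian with $\ell_{cl}\le\beta$ such that $\MS(\theta')\subset W$. This relation is transitive, and it holds when $V\subset W$. To prove $V\leadsto W$, it suffices to find for each compact $A\subset V$ an open set $N\supset A$ with $N\leadsto W$.

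\subsection{Cutting}

\begin{lemma}\label{lem-slit}
Let $\Sigma=\{0\}\times I\times Z$ lie in a Darboux chart with coordinates $(x,p,z)$, where $I$ is a compact interval and $Z\subset\R^{2n-2}$ is compact. Let $N$ be an open set with $N\cap\Sigma=\{0\}\times\Int I\times Z'$ for some $Z'\subset Z$. Then $N\leadsto N\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $A=\MS(\theta)\subset N$; we may assume that $A$ meets $\Sigma$. Let $D_0\subset Z'$ be the projection of the compact set $A\cap\Sigma$. After an affine symplectic change of $(x,p)$, we have $[-1,1]\subset\Int I$ and $|p|<b$ on $A\cap\Sigma$, for some $b<1$. Choose a compact neighborhood $D$ of $D_0$ and a cut-off $\chi$ equal to $1$ near $D$. We take them so close to $D_0$ that $\{0\}\times[-1,1]\times\supp\chi$ lies in the chart and in $N$, and that $|p|<b$ on $A\cap(\{0\}\times[-1,1]\times D)$.

Let $G$ be a smooth function supported in $\Int S_0$ and vanishing on $\{x=0\}$, whose time-one map sends $\{0\}\times[-b,b]$ into $\{|p|<\epsilon\}$. A cut-off of a suitable multiple of $xp$ will do. For small $w_0>0$, first apply the Hamiltonian $w_0G(x/w_0,p)\chi(z)$. Its flow preserves $\{0\}\times[-1,1]\times D$. By (M3), the new microsupport meets this set only where $|p|<\epsilon$. By compactness the same is true of $[-w,w]\times[-1,1]\times D$ for some $w\in(0,w_0]$. Next apply Proposition \ref{prop-pinch} in the coordinates $(x/w,p,z)$.

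The concatenation has the form $f_t=\tilde h_t(x,p)\chi(z)$. Here $\tilde h$ is supported in the interior of $S=[-w_0,w_0]\times[-1,1]$, and $\sup|\tilde h|=\bigo(w_0)$. So for small $w_0$ we have $\ell_{cl}(f)\le\beta$, and by Lemma \ref{lem-barrier}
$$\MS(\theta')\subset A\cup\supp f\subset N .$$
This inclusion excludes from $\MS(\theta')$ the points of $\Sigma$ with $|p|\ge1$. Proposition \ref{prop-pinch} excludes those with $|p|<1$ and $z\in\Int D$.

The remaining points lie in $\{0\}\times[-1,1]\times Z''$, where $Z''=Z\setminus\Int D$. This compact set misses $A$. So there is $\gamma>0$ such that, for all small $w_0$, the closed $\gamma$-neighborhood of $S\times Z''$ lies in the chart and misses $A$. Let $\sigma=\min(\gamma,\dist(\cdot,S\times Z''))$, extended by $\gamma$ outside the chart. Near $\supp f$ this function depends only on $z$, and the $z$-component of $X_{f_t}$ is $\tilde h_tX_\chi$. Hence $|X_{f_t}\sigma|\le\gamma/2$ for small $w_0$. By Lemma \ref{lem-barrier}, $\MS(\theta')$ misses $S\times Z''$.
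\end{proof}

By a \emph{wall} we mean a finite union of compact subsets of smooth embedded hypersurfaces. Walls have measure zero.

\begin{lemma}\label{lem-wall}
If $V\ne M$ is open and $\Sigma$ is a wall, then $V\leadsto V\setminus\Sigma$.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ is a box $\{0\}\times I\times Z$ in a Darboux chart, where $Z$ is a closed cube, and that $V$ misses its ends $\{0\}\times\partial I\times Z$. Let $A\subset V$ be compact. Subdivide $I\times Z$ by a product grid so fine that the closed cells meeting $\Sigma\setminus V$ are disjoint from $A$. Remove these cells from $V$, and call the resulting open set $N\supset A$.

Let $e$ be an open face, of any dimension, of the grid on $Z$. The part of $N\cap\Sigma$ over $e$ is a finite union of sets $\{0\}\times I'\times e$, where the $I'$ are disjoint open intervals. We remove these sets from $N$ one at a time, in order of increasing $\dim e$. When the turn of $\{0\}\times I'\times e$ comes, no point of $\Sigma$ over $\overline e\setminus e$ is left in $N$. So Lemma \ref{lem-slit} applies to $\{0\}\times\overline{I'}\times\overline e$, with $Z'=e$. By transitivity, $N\leadsto V\setminus\Sigma$.

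In the general case, after shrinking $V$ around a given compact subset, we may assume that $\overline V\ne M$. Let $y$ be a point of one of the hypersurfaces which define $\Sigma$. There is a Darboux chart centered at $y$ in which this hypersurface is $\{x=0\}$. Take a short segment $\{0\}\times I\times\{0\}$ centered at $y$. Since $M\setminus\{y\}$ is connected, some Hamiltonian diffeomorphism is the identity near $y$ and sends both endpoints of the segment outside $\overline V$. For a small cube $Z$, the image of $\{0\}\times I\times Z$ is a box in another Darboux chart. Its ends miss $V$, and it contains a neighborhood of $y$ in the hypersurface. Finitely many such boxes cover $\Sigma$. We remove them successively by the first part of the proof.
\end{proof}

\subsection{Moving the pieces}

Cover $M$ by finitely many small balls. Their boundaries form a wall whose complement is a disjoint union of finitely many open sets $c_i$ of arbitrarily small diameter. We call these sets \emph{cells}. The cut-off in the next proof is that of \cite[Lemma 5.3]{CP}.

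\begin{lemma}\label{lem-cheap}
If $V\ne M$ is open and $\phi$ is a smooth Hamiltonian diffeomorphism, then $V\leadsto\phi(V)$.
\end{lemma}

\begin{proof}
Let $g_t$ generate a flow $\phi_t$ with $\phi_1=\phi$. Take cells $c_i$ of diameter at most $\delta$. By Lemma \ref{lem-wall}, at an arbitrarily small cost we may assume that $A=\MS(\theta)$ lies in $V\cap\bigcup c_i$. Pick $x_i\in c_i$ and $\chi_i\in\Cl_c^\infty(c_i,[0,1])$ equal to $1$ near $A\cap c_i$. Put
$$f_t=\sum_i(\chi_i\circ\phi_t^{-1})\bigl(g_t-g_t(\phi_t(x_i))\bigr).$$
Then $\|f_t\|=\bigo(\delta)$, with a constant depending only on $g$. The flow of $f$ agrees with $\phi_t$ on $A$. Take $\delta$ small and apply (M3).
\end{proof}

\begin{prop}\label{prop-move}
If $V,W$ are open and $\mu(V)=\mu(W)<\mu(M)$, then $V\leadsto W$.
\end{prop}

\begin{proof}
A \emph{Darboux cube} is an open coordinate cube whose closure lies in a Darboux chart.

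\smallskip
\noindent{\sc Step 1.} Suppose that $V$ and $W$ coincide outside a Darboux cube $\Omega$. By Lemma \ref{lem-wall} we may assume that $A=\MS(\theta)$ misses $\partial\Omega$. Then $A_0=A\cap\Omega$ is compact. If it is empty we are done. Otherwise $\mu(A_0)<\mu(V\cap\Omega)=\mu(W\cap\Omega)$.

Subdivide $\Omega$ into small equal cubes. For a fine subdivision, the number of closed cubes meeting $A_0$ does not exceed the number of cubes contained in $W$. Let $N_0$ be the interior of the union of the former cubes. Apply Lemma \ref{lem-wall} to $(V\setminus\overline\Omega)\cup N_0$ and to the wall formed by all faces of the subdivision. Afterwards, the part of the microsupport outside $V\setminus\overline\Omega$ consists of compact subsets of the interiors of those cubes.

Two adjacent open cubes, together with their common face, form the product of a rectangle in a symplectic coordinate plane with a cube. Identify the open rectangle symplectically with a disc, so that its middle segment becomes a diameter. Cut off the Hamiltonian of the half-turn near the boundary of the disc and in the remaining variables. This gives a Hamiltonian diffeomorphism, supported in the product, which sends prescribed compact subsets of each of the two cubes into the other one. Adjacent transpositions generate all permutations of the cubes. Hence some Hamiltonian diffeomorphism $\phi$ supported in $\Omega$ maps the microsupport into $W$. Lemma \ref{lem-cheap}, applied to $\phi^{-1}(W)$, completes this step.

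\smallskip
\noindent{\sc Step 2.} Any two points of $M$ lie in a common Darboux cube, since a Hamiltonian diffeomorphism moves them into a given one. By compactness of $M\times M$, we can choose the cells so small that any two of them lie in a common Darboux cube. By Lemma \ref{lem-wall} we may assume that $V$ and $W$ are contained in the union of the cells. Put $V_i=V\cap c_i$ and $W_i=W\cap c_i$.

If the volumes of $V_i$ and $W_i$ do not all agree, pick $i,j$ with $\mu(V_i)>\mu(W_i)$ and $\mu(V_j)<\mu(W_j)$. Let $v$ be the smaller of the two discrepancies. Replace $V_i$ and $V_j$ by open subsets of $c_i$ and $c_j$ of volumes $\mu(V_i)-v$ and $\mu(V_j)+v$. After finitely many such replacements all the volumes agree. Then replace each $V_i$ by $W_i$, one at a time. Every replacement is covered by Step 1.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-flex}:} Put $A=\supp\tau$ and $\theta=(Q_\hbar(\tau))$, so that $\MS(\theta)=A$ by (M1). Since $\mu(A)<\mu(M)/2$, there are open sets $V\supset A$ and $W\subset M\setminus A$ with $\mu(V)=\mu(W)<\mu(M)$. Proposition \ref{prop-move} provides an admissible Hamiltonian with $\ell_{cl}\le\beta$ and $\MS(\theta')\subset W$. By (M2), $\Phi(\theta,\theta')=\negl$. \qed

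\section{Remaining proofs}\label{sec-misc}

\noindent{\bf Proof of Corollary \ref{cor-iff}:} Theorem \ref{thm-rigid} with $Y=\{u\ge\kappa\}$ shows that (a) implies (b). Clearly (b) implies (c).

Suppose that $\eta$ is not Osgood. Take a smooth density $u$ supported in a small ball, and numbers $0<\kappa<\max u$ and $0<\beta<e_M(\{u>\kappa\})$. Let $f$ be given by Theorem \ref{thm-flex}. Multiply $f$ by a smooth function of $t$, with values in $[0,1]$, which vanishes near the singular times and equals $1$ outside their $e^{-1/\hbar}$-neighborhood. We get smooth Hamiltonians $f_\hbar$ with $|f_\hbar|_{1,\eta}\le|f|_{1,\eta}$ and $\ell_q(f_\hbar)\le\beta$. By Duhamel's formula, $U$ changes by $\negl$ in the operator norm. Hence the fidelity $\|\sqrt\theta\,U\sqrt\theta\|_{tr}$ remains $\negl$, and (c) fails. \qed

\begin{rem}\label{rem-volume}
If $\mu(\{u>0\})>\mu(M)/2$, then no family of unitary operators $o(1)$-dislocates $Q_\hbar(\tau)$. Indeed, choose $\kappa>0$ such that $G=\{u\ge\kappa\}$ has more than half of the volume. The bounds on the marginals of $\pi$ give
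$$\pi(G\times G)\ge\mu(G)-(1+C\hbar)\,\mu(M\setminus G).$$
By Lemma \ref{lem-lower} the fidelity is at least $(1-C\hbar)\kappa\,\pi(G\times G)$, which stays away from zero.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACM} G.~Alberti, G.~Crippa and A.~L.~Mazzucato, \emph{Exponential self-similar mixing by incompressible flows}, J. Amer. Math. Soc. 32 (2019), 445--490.

\bibitem{Alberti} P.~M.~Alberti, \emph{A note on the transition probability over $C^*$-algebras}, Lett. Math. Phys. 7 (1983), 25--32.

\bibitem{AFFGP} L.~Ambrosio, A.~Figalli, G.~Friesecke, J.~Giannoulis and T.~Paul, \emph{Semiclassical limit of quantum dynamics with rough potentials and well posedness of transport equations with measure initial data}, arXiv:1006.5388.

\bibitem{CP} L.~Charles and L.~Polterovich, \emph{Quantum speed limit versus classical displacement energy}, Ann. Henri Poincar\'e 19 (2018), 1215--1257; arXiv:1609.05395.

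\bibitem{CP2} L.~Charles and L.~Polterovich, \emph{Sharp correspondence principle and quantum measurements}, arXiv:1510.02450.

\bibitem{Chiu} S.-F.~Chiu, \emph{Quantum speed limit and categorical energy relative to microlocal projector}, arXiv:2111.05144.

\bibitem{CK} R.~Colombo and A.~Kumar, \emph{Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields}, arXiv:2601.12096.

\bibitem{Delin} H.~Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\mathbb C^n$, using a weighted $L^2$ estimate for the $\bar\partial$ equation}, Ann. Inst. Fourier 48 (1998), 967--997.

\bibitem{Depauw} N.~Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris 337 (2003), 249--252.

\bibitem{GP} F.~Golse and T.~Paul, \emph{Semiclassical evolution with low regularity}, arXiv:2011.14884.

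\bibitem{Hofer} H.~Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 25--38.

\bibitem{Katok} A.~Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR Izv. 7 (1973), 535--571.

\bibitem{LM} F.~Lalonde and D.~McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. 141 (1995), 349--371.

\bibitem{LF} Y.~Le Floch, \emph{Bounds for fidelity of semiclassical Lagrangian states in K\"ahler quantization}, arXiv:1705.01374.

\bibitem{LP} P.-L.~Lions and T.~Paul, \emph{Sur les mesures de Wigner}, Rev. Mat. Iberoamericana 9 (1993), 553--618.

\bibitem{MMbook} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{MM} X.~Ma and G.~Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. 362 (2015), 1327--1347; arXiv:1310.3776.

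\bibitem{SSVZ} K.~Sackel, A.~Song, U.~Varolgunes and J.~J.~Zhu, \emph{On certain quantifications of Gromov's non-squeezing theorem}, with an appendix by J.~Brendel, arXiv:2105.00586.

\bibitem{Tuy} G.~M.~Tuynman, \emph{Quantization: towards a comparison between methods}, J. Math. Phys. 28 (1987), 2829--2840.

\end{thebibliography}

\end{document}
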